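\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\renewcommand{\proofname}{\normalfont\bfseries Proof}

\title{The Kostochka--Yancey bound on color-critical graphs has a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is $k$-{\em critical} if it needs $k$ colors, while $k-1$ colors suffice for each of
its proper subgraphs. Kostochka and Yancey proved that for $k\geq 4$, a $k$-critical graph on
$n$ vertices has at least $\frac{(k+1)(k-2)n-k(k-3)}{2(k-1)}$ edges. Their proof has separate
arguments for $k=4$, $k=5$ and $k\geq 6$, and a further reduction for $k=6$. We give a
self-contained proof made of one lemma, five claims, and one discharging argument that works
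for every $k$. The new idea is to put the charge on the edges and let the cliques of order
$k-1$ collect it. This makes much of the original structural analysis unnecessary.
\end{abstract}

\section{Introduction}

A $k$-{\em coloring} of a graph assigns one of the colors $1,\ldots,k$ to each vertex so that
adjacent vertices get different colors. A graph is $k$-{\em critical} if it has no
$(k-1)$-coloring but all its proper subgraphs have one. Every graph without a $(k-1)$-coloring
has a $k$-critical subgraph, so lower bounds on the size of critical graphs give coloring
theorems for sparse graphs.

Write $f_k(n)$ for the least size of a $k$-critical graph of order $n$. All degrees in such a
graph are at least $k-1$, and so $f_k(n)\geq \frac{k-1}{2}n$. For $k\geq 4$ and $n\geq k+2$,
Dirac~\cite{D} improved this by the additive term $\frac{k-3}{2}$, and Gallai~\cite{G} obtained
\[
f_k(n)\geq \frac{k-1}{2}n+\frac{k-3}{2(k^2-3)}n .
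\]
Better linear terms were found by Krivelevich~\cite{Kr} and by Kostochka and
Stiebitz~\cite{KS}. In the other direction, the construction of Haj\'os~\cite{Haj} gives
\begin{equation}\label{hajos}
f_k(n+k-1)\leq f_k(n)+\frac{(k+1)(k-2)}{2},
\end{equation}
and Ore~\cite{O} conjectured that equality holds. Kostochka and Yancey determined the
asymptotics of $f_k(n)$ by proving the following.

\begin{theorem}[Kostochka and Yancey~\cite{KY}]\label{main}
Let $k\geq 4$. Every $k$-critical graph $G$ satisfies
\[
|E(G)|\geq \left\lceil \frac{(k+1)(k-2)|V(G)|-k(k-3)}{2(k-1)}\right\rceil .
\]
\end{theorem}

By (\ref{hajos}), the bound is attained for each $n\geq k$ with $n\equiv 1\pmod{k-1}$.
The same authors gave a short proof for $k=4$ in~\cite{KY4} and described the extremal graphs
in~\cite{KYB}. Kierstead and Rabern~\cite{KR} strengthened and simplified the list coloring
lemma of~\cite{KY}. Gould, Larsen and Postle~\cite{GLP} used their lemma in a refinement of
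Theorem~\ref{main} for $k\geq 33$. For general $k$, we know of no proof shorter than the
original one, which takes about two dozen lemmas and claims and three discharging arguments.

The purpose of this paper is to give a simpler proof of Theorem~\ref{main} for all $k\geq 4$.
We keep the framework of~\cite{KY}. The potential, the replacement of a colored set by a
clique, the addition of edges to a set of small potential, the cloning of vertices of degree
$k-1$, and the use of kernels all come from there.

What is new is the counting. The hard vertices are those of degree $k-1$ in or next to a copy
of $K_{k-1}$. In~\cite{KY} they receive charge from their neighbors, and it takes precise
information about the clique, obtained differently for small $k$, to show that they receive
enough. We instead spread charge over {\em all} edges. Each $K_{k-1}$ collects what lies on
its edges, including those between two vertices of large degree, and pays for the hard
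vertices. Then one identity, (\ref{rate}) below, covers all clusters of two or more vertices,
and the three special reductions used in~\cite{KY} for $k=5$, for $k=6$ and for two vertices
of degree $k-1$ in a clique are not needed. We also obtain the lower bound on potentials in
a single claim, by a pairing argument.

As usual, we measure sparseness by a potential. Ours is the one from~\cite{KY}, shifted and
scaled so that an edge costs $1$.

\begin{defn}
Put $q=k-1$ and $c=\frac{q+1}{2}-\frac1q$. The \emph{potential} of a graph $H$ is
\[
\rho(H)=c\,(|V(H)|-1)+1-|E(H)| .
\]
For a set $R$ of vertices of the graph $G$ under consideration, $\rho(R)$ means $\rho(G[R])$.
\end{defn}

Since $c=\frac{(k+1)(k-2)}{2(k-1)}$ and $c-1=\frac{k(k-3)}{2(k-1)}$, Theorem~\ref{main} says
exactly that every $k$-critical graph has potential at most $0$.

Section~2 bounds the number of edges between vertices of degrees $k-1$ and $k$. Section~3
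describes a minimal counterexample, and Section~4 contains the discharging. In Section~5 we
compare the proof with the original. The only results that we use without proof are the
matching theorems of Hall and K\H{o}nig.

Throughout, $q\geq 3$, {\em coloring} means $q$-coloring, and {\em critical} means
$k$-critical. We write $d(v)$ and $N[v]$ for the degree and the closed neighborhood of $v$,
and $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$. A vertex of degree $q$
is {\em low}. A {\em big clique} is a set of exactly $q$ pairwise adjacent vertices.

\section{Orientations and kernels}

A {\em kernel} of a vertex set $U$ in a digraph is an independent set $K\subseteq U$ containing
an out-neighbor of every vertex of $U-K$. The next lemma is a special case of the Main Lemma of
Kierstead and Rabern~\cite{KR} (see also~\cite[Section~2]{GLP}), which builds
on~\cite[Section~2]{KY}. We give their argument in the form we need. Its last step is the
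kernel method of Bondy, Boppana and Siegel.

\begin{lemma}\label{kernel}
In a critical graph $G$, let $A$ be an independent set of low vertices and let $B$ be a set of
vertices of degree $q+1$. Then $e(A,B)\leq |A|+2|B|$.
\end{lemma}

\begin{proof}
Give weight $w(v)=1$ to each $v\in A$ and $w(v)=2$ to each $v\in B$. For $S\subseteq A\cup B$,
let $F(S)$ be the set of edges between $A\cap S$ and $B\cap S$. If the lemma fails, take a
minimal $S$ with $|F(S)|>w(S)$. By minimality, each nonempty $U\subseteq S$ meets
$|F(S)|-|F(S-U)|>w(U)$ edges of $F(S)$. So by Hall's theorem, applied to $w(v)$ copies of each
$v$, we can assign to each $v\in S$ exactly $w(v)$ of its edges in $F(S)$, with no edge
assigned twice. Replace every edge of $G$ by two opposite arcs, and whenever $vz$ is assigned
to $v$, delete the arc from $v$ to $z$. Every vertex of $S$ now has outdegree $q-1$.

We show by induction on $|U|$ that every $U\subseteq S$ has a kernel. If each vertex of
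$U\cap B$ has an out-neighbor in $U\cap A$, then $U\cap A$ is a kernel. Otherwise some
$b\in U\cap B$ has none. Every edge kept at least one arc, and the edges inside $B$ kept both,
so $b$ is an out-neighbor of all its neighbors in $U$. Hence $b$ together with a kernel of
$U-N[b]$ is a kernel of $U$.

Color $G-S$. For $\alpha=1,\ldots,q$ in turn, take the set of uncolored vertices that have no
neighbor of color $\alpha$, and give color $\alpha$ to a kernel of this set. A vertex of $S$
that is still uncolored at the end has, for each $\alpha$, an out-neighbor of color $\alpha$,
either in $G-S$ or in the kernel. But it has only $q-1$ out-neighbors. Thus all of $G$ gets
colored, a contradiction.
\end{proof}

\section{Preliminary results}

Put $g=q-c=\frac{q-1}{2}+\frac1q$, and note that $1<g<\frac q2<c$. The function
$\rho(K_s)=1+(s-1)(c-\frac s2)$ is concave in $s$ and equals $c$ at $s=2$. This gives the
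following.

\begin{fact}\label{cliques}
$\rho(K_1)=1$, $\rho(K_q)=g$, $\rho(K_{q+1})=0$, and $\rho(K_s)>g$ for $2\leq s<q$.
In particular, every set of at least $2$ and at most $q$ vertices has potential at least $g$.
\end{fact}

Two vertices are {\em twins} if their closed neighborhoods are equal. Suppose that
Theorem~\ref{main} fails. Among the critical graphs of positive potential, choose $G=(V,E)$
with the fewest vertices, then with the fewest edges, and then with the most pairs of twins.
Since $G$ is critical and $\rho(K_{q+1})=0$, it contains no $K_{q+1}$. For every
$R\subsetneq V$ and every integer $i\geq 0$,
\begin{equation}\label{add}
\parbox{0.8\textwidth}{if $\rho(W)>i$ for all $W\subseteq R$ with $|W|\geq 2$, then $G[R]$
remains colorable after the addition of any $i$ or fewer edges.}
\end{equation}
Indeed, a critical subgraph of the new graph would have positive potential and fewer vertices
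than $G$.

\begin{claim}\label{gap}
If $R\subsetneq V$ and $|R|>q$, then $\rho(R)>g$.
\end{claim}

\begin{proof}
Choose such an $R$ of least potential, and suppose that $\rho(R)\leq g$. Let $i$ be the largest
integer smaller than $\rho(R)$; then $2i<q$. Let $F$ be the set of edges between $R$ and $V-R$,
and call the end in $R$ of such an edge its {\em root}. We first show that $|F|\geq q$ and that
\begin{equation}\label{major}
\parbox{0.8\textwidth}{in every coloring of $G[R]$, some color $\alpha$ appears on two distinct
roots, and fewer than $i$ edges of $F$ have a root not colored $\alpha$.}
\end{equation}

The graph $G[R]$ is colorable; let $\phi$ be any of its colorings. Form $Y$ from $G-R$ by
adding a clique $\{x_1,\ldots,x_q\}$ and joining each $x_\alpha$ to those vertices of $V-R$ that
have a neighbor of color $\alpha$ in $R$. A coloring of $Y$, with the colors renamed so that
each $x_\alpha$ has color $\alpha$, would combine with $\phi$ into a coloring of $G$. So $Y$ has
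a critical subgraph $H$, and $\rho(H)\leq 0$ because $Y$ has fewer vertices than $G$.

Let $U=V(H)\cap(V-R)$, $C=\{\alpha: x_\alpha\in V(H)\}$ and $s=|C|$. Since $G-R$ is colorable,
$s\geq 1$. Let $m$ be the number of edges between $R$ and $U$ whose root has a color outside
$C$. At least $|E(H)|-\binom s2$ edges of $H$ meet $U$. They arise from distinct edges of
$G[R\cup U]$, none of which lies inside $R$ or is counted by $m$. Therefore
\[
\rho(R\cup U)\leq \rho(R)+\rho(H)-\rho(K_s)-m\leq \rho(R)-\rho(K_s)-m<\rho(R).
\]
The choice of $R$ forces $R\cup U=V$. As $\rho(V)>0$, we get $\rho(K_s)+m<\rho(R)\leq g$.
By Fact~\ref{cliques}, $s=1$, say $C=\{\alpha\}$. So $m+1<\rho(R)$, that is, $m<i$. The vertex
$x_\alpha$ has degree at least $q$ in $H$, so $|F|\geq q$. If just one root $u$ had color
$\alpha$, then replacing $x_\alpha$ by $u$ would turn $H$ into a proper subgraph of $G$, which
is impossible. This proves (\ref{major}), and also shows that $i\geq 1$.

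Now choose as many disjoint pairs of edges of $F$ as possible, but at most $i$, so that the two
edges of each pair have different roots. For each pair, make its two roots adjacent. By the
choice of $R$ and Fact~\ref{cliques}, all subsets of $R$ with at least two vertices have
potential at least $\rho(R)>i$. So by (\ref{add}), $G[R]$ with the added edges has a coloring.
Let $\alpha$ be the color given by (\ref{major}). Each pair contains an edge whose root is not
colored $\alpha$, so there are fewer than $i$ pairs.

Since $|F|>2i$, at least two edges are unpaired, and by maximality all unpaired edges have the
same root $u$. Every pair contains an edge with root $u$, as otherwise it could be recombined
with two unpaired edges into two pairs. Hence $u$ is the root of more than $|F|-i>i$ edges, and
$u$ has been made adjacent to every other root. By (\ref{major}), the first fact implies that
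$u$ has color $\alpha$, and the second that it does not.
\end{proof}

A {\em cluster} is a set consisting of a low vertex and all its twins. For a low vertex $x$,
let $t(x)$ be the size of its cluster.

\begin{claim}\label{disjoint}
Two distinct big cliques share at most one vertex. Consequently, each low vertex $x$ lies in
at most one big clique, and $t(x)\leq q-2$.
\end{claim}

\begin{proof}
If distinct big cliques $X$ and $X'$ share $s\geq 2$ vertices, then
$\rho(X\cup X')\leq 2g-\rho(K_s)<g$, and so $X\cup X'=V$ by Claim~\ref{gap}. Thus $G$ is the
complement of a bipartite graph. By K\H{o}nig's theorem, the chromatic number of such a graph
equals its clique number. But $G$ is not colorable and contains no $K_{q+1}$.

Two big cliques containing a low vertex $x$ would lie in the $(q+1)$-set $N[x]$, and so would
share $q-1\geq 2$ vertices. Finally, $N[x]$ contains two nonadjacent vertices $a$ and $b$,
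neither of which is in the cluster of $x$. If $t(x)\geq q-1$, then $N[x]-a$ and $N[x]-b$ are
two big cliques containing $x$.
\end{proof}

\begin{claim}\label{clone}
Let $x$ be low, and let $y$ be a neighbor of $x$ outside its cluster with $d(y)<q+t(x)$.
If $y$ is low, assume also that $t(y)\leq t(x)$. Then $N[x]-y$ is a big clique.
\end{claim}

\begin{proof}
Let $T$ be the cluster of $x$. Form $G'$ from $G-y$ by adding a vertex $x'$ adjacent to the $q$
vertices of $N[x]-y$. Suppose that $G'$ has a coloring. The clique $T+x'$ carries $|T|+1$
colors, none of which appears on $N[x]-T-y$. Uncolor this clique. Now $y$ has at most $q-1$
colored neighbors, so we can color it, and at least $|T|$ of the removed colors are still
available for $T$. This colors $G$, a contradiction.

So $G'$ has a critical subgraph $H$, and $x'\in V(H)$ because $G-y$ is colorable. The graph
$G'$ has $|V|$ vertices and $|E|+q-d(y)\leq|E|$ edges. If $y$ is low, then $G'$ has more pairs
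of twins than $G$: the $t(y)-1$ pairs containing $y$ are lost, all other pairs survive, and
$x'$ is in at least $t(x)$ new pairs. So in every case the choice of $G$ gives $\rho(H)\leq 0$.

The vertex $x'$ has degree at least $q$ in $H$, and so the set $R=V(H)-x'$ contains $N[x]-y$.
Moreover, $y\notin R$ and $\rho(R)\leq\rho(H)-c+q\leq g$. By Claim~\ref{gap}, $|R|=q$. Thus
$R=N[x]-y$, and $R$ is a clique because $\rho(R)\leq g=\rho(K_q)$.
\end{proof}

\begin{defn}
A big clique $X$ \emph{serves} a low vertex $x$ if $x\in X$, or if $x$ is adjacent to a low
vertex $y\in X$ with $t(y)\geq 2$. A low vertex served by no big clique is \emph{free}.
\end{defn}

\begin{claim}\label{degrees}
{\rm (a)} If a big clique $X$ contains low vertices, then they form a single cluster $T$, and
every vertex of $X-T$ has degree at least $q+|T|$.\\
{\rm (b)} If $x$ is free, then every neighbor of $x$ outside its cluster has degree at least
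$q+t(x)$.
\end{claim}

\begin{proof}
(a) Take a low vertex $x\in X$ with $t(x)$ largest, and let $T$ be its cluster. Then
$T\subseteq X$, since $G$ contains no $K_{q+1}$. For $y\in X-T$, the set $N[x]-y$ is not a big
clique, by Claim~\ref{disjoint}. So Claim~\ref{clone} and the choice of $x$ give
$d(y)\geq q+|T|$.

(b) Suppose that such a neighbor $y$ has $d(y)<q+t(x)$. As $x$ lies in no big clique,
Claim~\ref{clone} implies that $y$ is low and $t(y)>t(x)$. Now Claim~\ref{clone}, with $x$ and
$y$ exchanged, shows that $N[y]-x$ is a big clique. Since $t(y)\geq 2$, this clique serves $x$,
a contradiction.
\end{proof}

\begin{claim}\label{large}
If $q\geq 5$, then a big clique $X$ containing a low vertex $v$ also contains a vertex of
degree at least $q+2$.
\end{claim}

\begin{proof}
Let $u$ be the neighbor of $v$ outside $X$. Since $G$ contains no $K_{q+1}$, some $w\in X-v$ is
not adjacent to $u$. Suppose that $d(w)\leq q+1$, so that $w$ has at most two neighbors outside
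$X$. Join $u$ to these neighbors in $G-v$. By Fact~\ref{cliques} and Claim~\ref{gap}, all
subsets of $V-v$ with at least two vertices have potential at least $g>2$. So by (\ref{add}),
the resulting graph has a coloring. If the color of $u$ is absent from $X-v$, then we can
recolor $w$ with it. In either case two neighbors of $v$ have the same color, and the coloring
extends to $G$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

Give each vertex $v$ the charge
\[
\mu(v)=q\,(d(v)-2c)=q\,d(v)-(q-1)(q+2).
\]
The total charge is $2q(|E|-c|V|)=2q(1-c-\rho(G))<0$. A low vertex has charge $-(q-2)$, and a
vertex of degree $q+1$ has charge $2$. A vertex of degree $d$ has $r(d)=q-(q-1)(q+2)/d$ units
of charge per incident edge. The function $r$ is increasing, $r(q+2)=1$, and
\begin{equation}\label{rate}
r(q+t)=\frac{q-2}{q-t}+\frac{q\,(t-2)(q-2-t)}{q^2-t^2}\geq\frac{q-2}{q-t}
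\qquad\mbox{for $2\leq t\leq q-2$.}
\end{equation}
Put $\varepsilon=2/(q-1)^2$ and $\lambda=(q-2)/(q-1)$, so that $\varepsilon\leq\lambda<1$.
We apply three rules in order.

\medskip
{\bf Rule R1:} A vertex of degree $d\geq q+2$ puts $r(d)$ on each of its edges. A vertex of
degree $q+1$ puts $\varepsilon$ on each of its edges.

{\bf Rule R2:} Each big clique and each free vertex takes all the charge on its edges.

{\bf Rule R3:} Each big clique gives $q-2$ to every vertex that it serves.

\medskip
No charge is taken twice in R2: big cliques are edge-disjoint by Claim~\ref{disjoint}, a free
vertex lies in no big clique, and an edge between two low vertices carries no charge. The
edges, the vertices of degree at least $q+2$, the served vertices, and the big cliques without
low vertices all end with nonnegative charge. It remains to consider the following three cases.

\medskip
{\it Case 1: A big clique $X$ containing a cluster $T$ of size $t$.}
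We use Claim~\ref{degrees}(a). If $t\geq 2$, then $X$ serves at most $t+1\leq q-1$ vertices,
namely those of $T$ and possibly the only neighbor of $T$ outside $X$. By (\ref{rate}), each of
the $q-t$ vertices of $X-T$ puts at least $\frac{q-2}{q-t}$ on each of its $q-1$ edges in $X$.
So $X$ collects at least $(q-1)(q-2)$, which is enough.

If $t=1$, then $X$ serves only one vertex, and it collects at least $(q-1)^2\varepsilon=2$.
This is enough if $q\leq 4$. If $q\geq 5$, then the vertex from Claim~\ref{large} alone
contributes at least $q-1$.

\medskip
{\it Case 2: A free vertex $x$ with $t=t(x)\geq 2$.}
By Claim~\ref{degrees}(b) and (\ref{rate}), $x$ takes at least $\frac{q-2}{q-t}$ from each of
the $q+1-t$ edges joining it to vertices outside its cluster. So it ends with nonnegative
charge.

\medskip
{\it Case 3: The set $A$ of free vertices $x$ with $t(x)=1$, together with the set $B$ of all
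vertices of degree $q+1$.}
By Claim~\ref{degrees}(b), the vertices of $A$ have no low neighbors. So $A$ is independent,
and $m=e(A,B)\leq|A|+2|B|$ by Lemma~\ref{kernel}. The set $A$ takes $\varepsilon$ from each of
its $m$ edges to $B$, and at least $1>\lambda$ from each of its other $q|A|-m$ edges. Each
vertex of $B$ keeps $2-(q+1)\varepsilon=2(\lambda-\varepsilon)$. Since $q-2=(q-1)\lambda$, the
final charge of $A\cup B$ is at least
\begin{align*}
&-(q-1)\lambda|A|+\varepsilon m+\lambda\,(q|A|-m)+2(\lambda-\varepsilon)|B|\\
&\qquad=\varepsilon|A|+(\lambda-\varepsilon)\bigl(|A|+2|B|-m\bigr)\geq 0 .
\end{align*}

Thus the total charge is nonnegative. This contradiction proves Theorem~\ref{main}.\qed

\section{Concluding remarks}

In the first two remarks we use the numbering of the September 2012 arXiv version
of~\cite{KY}.

\medskip
1. Our Claim~\ref{gap} does the work of Claims~14, 15 and~17 and Lemma~16 there, and it uses
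no result on the connectivity of critical graphs. Statement (\ref{major}) is close to the
notion of a collapsible set in~\cite{GLP}, and we order graphs as in that paper. Our
Claim~\ref{clone} is the common form of Claims~21 and~30 of~\cite{KY}. Our Claim~\ref{large}
uses the recoloring from their Claim~31, but needs only one vertex of degree at least $k+1$
instead of $(k-1)/2$ such vertices.

2. The reductions in their Claims~18, 24 and~32 are no longer needed. Neither are the bound
$(k-1)/2$ on the size of a cluster in a clique, the second kernel inequality, and the separate
discharging arguments for $k=4$ and $k=5$. The only case distinction on $k$ that remains is in
the last two sentences of Case~1. For $k=4$ alone, the proof in~\cite{KY4} is still shorter
than ours.

3. We have not tried to reprove the coloring algorithm of~\cite{KY} or the description of the
extremal graphs in~\cite{KYB}. It would be interesting to know whether letting cliques collect
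charge also shortens the latter.

4. The proof of Lemma~\ref{kernel} works for list coloring, but that of Claim~\ref{gap} renames
colors, and so relies on all vertices having the same list. For general $k$, the known bounds
for list-critical graphs are much weaker than Theorem~\ref{main}; see Bradshaw~\cite{B}.

\end{document}
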